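\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb, mathtools, enumerate}

\newcommand \la{\lambda}
\newcommand \br{\mathbb{R}}
\newcommand \bq{\mathbb{Q}}
\newcommand \bz{\mathbb{Z}}
\newcommand \bc{\mathbb{C}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \cR{\mathcal{R}}
\newcommand \cK{\mathcal{K}}
\newcommand \ri{\mathrm{i}}
\newcommand \SO{\mathrm{SO}}
\newcommand \SU{\mathrm{SU}}
\newcommand \Spin{\mathrm{Spin}}
\newcommand \Gr{\mathrm{Gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Tangent sphere bundles and fat bundles over spheres]{Curvature of tangent sphere bundles and fat bundles over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C20, 53C05; Secondary 53B20, 57R20}
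\keywords{tangent sphere bundle, positive curvature, fat bundle, Hopf fibration}


\begin{abstract}
A Riemannian submersion with totally geodesic fibres is called \emph{fat} if every plane spanned by a vertical and a horizontal vector has positive curvature. We settle two questions on positively curved bundles, both of which were open over a base of dimension eight. First, the Sasaki metric on a tangent sphere bundle of a manifold of dimension at least three is not positively curved at any point. Second, up to finite coverings, the only fat bundles over spheres are the three Hopf fibrations and the twistor fibration of $S^4$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $N \to B$ be a bundle whose structure group acts on the fibre by isometries. A connection and a metric on $B$ determine a \emph{connection metric} on $N$, for which the projection is a Riemannian submersion with totally geodesic fibres. The curvature of a plane spanned by a vertical and a horizontal vector is then non-negative. Weinstein \cite{Wei} called the bundle \emph{fat} if all these curvatures are positive, and showed that certain characteristic numbers of a fat bundle cannot vanish. Fatness is the first condition to be met when one tries to construct a positively curved connection metric. The homogeneous fat bundles were classified by B\'erard-Bergery \cite{BB}; see \cite{Zil} for a survey.

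Two families of candidates have received particular attention. The first consists of the tangent sphere bundles $T_rM$ of radius $r$ with the Sasaki metric. For $M=S^2$ and small $r$ the curvature is positive. Kowalski, Sekizawa and Vl\'a\v{s}ek \cite{KSV} proved that $T_rM$ is never positively curved if $\dim M \ge 3$ and $\dim M \ne 8$, and left dimension eight open (see also \cite{KS}). The second family consists of the bundles over spheres, whose total spaces include exotic spheres of dimensions $7$ and $15$. Derdzi\'nski and Rigas \cite{DR} proved that the Hopf bundle is the only fat $S^3$-bundle over $S^4$. Florit and Ziller \cite{FZ} computed Weinstein's numbers and so ruled out some of the $S^7$-bundles over $S^8$. To our knowledge it has remained unknown whether the Hopf bundle is the only fat one among these.

We answer both questions. For the first, we allow all metrics of \emph{Kaluza--Klein type} \cite{CP} on $T_1M$. These are obtained from the Sasaki metric by rescaling the fibres and the direction of the geodesic flow by arbitrary constants.

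\begin{theorem}\label{t:tangent}
Let $(M,g)$ be a Riemannian manifold of dimension $n \ge 3$.
\begin{enumerate}[{\rm (a)}]
  \item For every $r>0$, the Sasaki metric on $T_rM$ has a plane of non-positive sectional curvature at every point.
  \item For every metric of Kaluza--Klein type on $T_1M$, every fibre contains a point at which there is a plane of non-positive sectional curvature.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:fat}
Let $N \to S^n$ be a fat bundle, where $N$ is closed and connected, $\dim N > n \ge 2$, and the metric on $S^n$ is arbitrary. Then, after passing to a finite covering of $N$ and applying a diffeomorphism of the base, the bundle is isomorphic to one of the standard fibrations
\begin{equation*}
    S^3 \to S^2, \qquad S^7 \to S^4, \qquad \bc P^3 \to S^4, \qquad S^{15} \to S^8.
\end{equation*}
\end{theorem}

Theorem~\ref{t:tangent} is local, and the obstruction is not topological: $T_1\bc P^2$ is an Aloff--Wallach space and so carries other metrics of positive curvature \cite{AW}. We do not treat the natural metrics on $T_1M$ for which the vertical and the horizontal distributions fail to be orthogonal. In Theorem~\ref{t:fat} nothing is assumed about the fibre, and the conclusion concerns the bundle, not the connection or the metric. It implies that none of Shimada's exotic $15$-spheres \cite{Shi}, viewed as an $S^7$-bundle over $S^8$, has a positively curved connection metric.

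The method for Theorem~\ref{t:tangent} comes from the work of Nikolayevsky and Park \cite{NP} on $H$-contact tangent sphere bundles. They shift the curvature tensor by one of constant curvature, and then sum a polynomial in that tensor over a family of vectors. The family is chosen so that an identity makes the sum zero, while a sign condition prevents cancellation. We apply this scheme to the Pfaffian of the operator $R(u,w)$, with the Bianchi identity in place of the $2$-stein identity. For Theorem~\ref{t:fat} the non-vanishing of the Pfaffian is turned into identities for characteristic classes, and the structure groups $\Spin(5)$, $\Spin(6)$ and $\Spin(7)$ are excluded by another device of \cite{NP}, evaluation at a complex null vector. The first step of that proof is due to Weinstein \cite{Wei}. For $S^2$-bundles over four-manifolds, Chern classes were used in a related way by Fine and Panov \cite{FP}.

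\smallskip

Section~\ref{s:prelim} collects the facts we need on the two classes of metrics. Theorem~\ref{t:tangent} is proved in Section~\ref{s:tangent}, where it is reduced to the algebraic Proposition~\ref{p:act}. Theorem~\ref{t:fat} is proved in Section~\ref{s:fat}. We work in the smooth category.

\section{Metrics on tangent sphere bundles and fat connections}
\label{s:prelim}

Let $(M,g)$ be a Riemannian manifold. We write $\<\cdot,\cdot\>$ for $g$, put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and denote by $R_uX=R(X,u)u$ the Jacobi operator. A vector tangent to $T_1M$ at $(p,u)$ is the sum of a horizontal lift $X^h$ and a vertical lift $w^v$, where $X,w \in T_pM$ and $w \perp u$. The vertical part of $[X^h,Y^h]$ at $(p,u)$ is $-(R(X,Y)u)^v$. Up to a constant factor, the metrics of Kaluza--Klein type are given by
\begin{equation}\label{eq:KK}
\begin{gathered}
    \bar g(X^h,Y^h)=\<X,Y\>+\kappa\<X,u\>\<Y,u\>, \\
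    \bar g(X^h,w^v)=0, \qquad \bar g(w_1^v,w_2^v)=r^2\<w_1,w_2\>,
\end{gathered}
\end{equation}
with constants $r>0$ and $\kappa>-1$. For $\kappa=0$ this is the Sasaki metric of $T_rM$. Parallel transport is an isometry between the fibres, and its trajectories are orthogonal to them. Hence the fibres are totally geodesic for every $\kappa$.

\smallskip

Now let $N \to S^n$ be as in Theorem~\ref{t:fat}, with fibre $F$. We refer to \cite[Chapter~9]{Bes} and \cite{Wei} for what follows. As the base is simply connected, $F$ is connected and $N=P \times_G F$, where $G$ is the identity component of the isometry group of $F$ and $P$ is a principal $G$-bundle. The horizontal distribution comes from a connection form $\theta$ on $P$, with curvature $\Omega$.

By O'Neill's formula, the bundle is fat if and only if the $2$-form $(X,Y) \mapsto \<[X,Y],V\>$ is non-degenerate on the horizontal space for every vertical vector $V \ne 0$. This condition depends only on the horizontal distribution. It implies that $n=2l$ is even and that $G$ is transitive on $F$. It also gives $\dim F$ pointwise independent vector fields on $S^{n-1}$, so by Adams' theorem \cite{Ada}
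\begin{equation}\label{eq:adams}
    \dim F \le \rho(n)-1,
\end{equation}
where $\rho(n)=8a+2^b$ if $n$ is an odd multiple of $2^{4a+b}$, $0 \le b \le 3$.

We call $\xi \in \mathfrak{g}^*$ \emph{fat} if the form $\xi \circ \Omega$ is non-degenerate on every horizontal space of $P$. The set of such $\xi$ is invariant under the coadjoint action. Composing any nonzero covector at $z \in F$ with the infinitesimal action $\mathfrak{g} \to T_zF$ gives a fat element. If $\xi$ is fat and $G_\xi$ is its stabiliser, then $d(\xi \circ \theta)$ descends to a symplectic form on $P/G_\xi$. Indeed, it is the sum of $\xi \circ \Omega$ on the horizontal spaces and, up to sign, the canonical form of the coadjoint orbit on the fibres.

When $n>2$, the bundle $P$ and its connection lift to every finite covering group of $G$, since $H^2(S^n)$ vanishes with any coefficients. We may therefore assume, when convenient, that $G$ is the product of a torus and simply connected simple groups. For the same reason, if $\pi_1(F)$ is finite, then after passing to a finite covering of $N$ we may replace $F$ by its universal covering.

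\section{Proof of Theorem~\ref{t:tangent}}
\label{s:tangent}

Fix a metric \eqref{eq:KK}, with Levi-Civita connection $\bar\nabla$ and curvature tensor $\bar R$, and put $\cK(A,B)=\bar g(\bar R(A,B)B,A)$. At a point $p \in M$ consider the algebraic curvature tensor
\begin{equation}\label{eq:shift}
    \cR(X,Y)Z=r^2R(X,Y)Z+\kappa(\<Y,Z\>X-\<X,Z\>Y).
\end{equation}
For a unit vector $u$, its Jacobi operator on $u^\perp$ is $\cR_u=r^2R_u+\kappa \, \mathrm{id}$.

\begin{lemma}\label{l:curv}
Let $u,w \in T_pM$ be orthonormal. The following hold at the point $(p,u)$.
\begin{enumerate}[{\rm (a)}]
  \item \label{it:kernel}
  If $\cR(u,w)X=0$, then $\cK(X^h,w^v)=\kappa\big((1+\kappa)\<X,u\>^2-\<X,w\>^2\big)$.

  \item \label{it:eigen}
  If $\cR_uw=\la w$, then $\cK(u^h,w^v)+r^2\cK(u^h,w^h)=(1+\kappa)\la-\frac12\la^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Jacobi field $Y$ along a geodesic $\gamma$ we have
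\begin{equation}\label{eq:jac}
    \cK(Y,\dot\gamma)=\|\bar\nabla_{\dot\gamma}Y\|^2-\tfrac12 (\|Y\|^2)''.
\end{equation}
As in \cite{Fer}, we first take $\gamma$ in a fibre: $\gamma(t)=(p,u\cos t+w \sin t)$, so that $\dot\gamma(0)=w^v$. Parallel transport takes $\gamma$ to geodesics, and so $X^h$ is a Jacobi field along $\gamma$ for every fixed $X \in T_pM$. At $t=0$ we have $\frac12(\|X^h\|^2)''=\kappa(\<X,w\>^2-\<X,u\>^2)$. The vector $\bar\nabla_{w^v}X^h$ is horizontal, and by the Koszul formula
\begin{align*}
    2\bar g(\bar\nabla_{w^v}X^h,Y^h)&=\kappa(\<X,w\>\<Y,u\>+\<X,u\>\<Y,w\>)+r^2\<R(X,Y)u,w\>\\
    &=\<\cR(u,w)X,Y\>+2\kappa\<X,u\>\<Y,w\>.
\end{align*}
If $\cR(u,w)X=0$, then $\bar\nabla_{w^v}X^h=\kappa\<X,u\>w^h$, and \eqref{eq:jac} gives \eqref{it:kernel}. If $\cR_uw=\la w$ and $X=u$, then $\bar\nabla_{w^v}X^h=(\kappa-\frac12\la)w^h$, so
\begin{equation}\label{eq:Kv}
    \cK(u^h,w^v)=(\kappa-\tfrac12\la)^2+\kappa.
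\end{equation}

Next let $S$ be the generator of the geodesic flow, $S_{(p,u)}=u^h$. It has constant length, and its dual $1$-form is $(1+\kappa)\eta$, where $\eta$ is the canonical contact form. Since $d\eta(S,\cdot)=0$, the orbits of $S$ are geodesics of $\bar g$. Hence the flow-invariant vector fields along an orbit are Jacobi fields. Those orthogonal to $S$ have the form $Y=y^h+(y')^v$, where $y$ is a normal Jacobi field along the underlying geodesic of $M$. For two such fields $Y$ and $Z$,
\begin{align*}
    2\bar g(\bar\nabla_SY,Z)&=2\bar g(\bar\nabla_YS,Z)=(\mathcal{L}_S\bar g)(Y,Z)+(1+\kappa)\,d\eta(Y,Z)\\
    &=(\<y,z\>+r^2\<y',z'\>)'+(1+\kappa)(\<y',z\>-\<y,z'\>).
\end{align*}
Take $y(0)=w$ and $y'(0)=0$, so that $y''(0)=-r^{-2}(\la-\kappa)w$. At $t=0$ the right-hand side equals $-\la\<w,z'\>$. As $\bar\nabla_YS \perp S$, we get $\bar\nabla_SY=-\frac12 r^{-2}\la w^v$. Moreover, $\frac12(\|Y\|^2)''=\<y,y''\>+r^2\|y''\|^2$ at $t=0$. So by \eqref{eq:jac}
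\begin{equation*}
    r^2\cK(u^h,w^h)=\tfrac14\la^2+(\la-\kappa)-(\la-\kappa)^2.
\end{equation*}
Adding \eqref{eq:Kv} we obtain \eqref{it:eigen}.
\end{proof}

What remains is a statement about a single algebraic curvature tensor.

\begin{proposition}\label{p:act}
Let $\cR$ be an algebraic curvature tensor in $\br^n$, $n \ge 3$, and let $u$ be a unit vector such that $\cR_u$ is positive definite on $u^\perp$. Then the operator $\cR(u,w)$ is singular for some unit vector $w \perp u$.
\end{proposition}

Let us deduce Theorem~\ref{t:tangent}. Take any $(p,u) \in T_1M$ and let $\cR$ be given by \eqref{eq:shift}. If $\cR_u$ has an eigenvalue $\la \le 0$ on $u^\perp$, then by Lemma~\ref{l:curv}\eqref{it:eigen} there is a plane of non-positive curvature at $(p,u)$. Otherwise Proposition~\ref{p:act} gives a unit vector $w \perp u$ and a vector $X \ne 0$ with $\cR(u,w)X=0$. For $\kappa=0$, Lemma~\ref{l:curv}\eqref{it:kernel} gives $\cK(X^h,w^v)=0$ at $(p,u)$, which proves part~(a). For arbitrary $\kappa$, rotate the pair $(u,w)$ in its plane. This does not change the operator $\cR(u,w)$. The expression $(1+\kappa)\<X,u\>^2-\<X,w\>^2$ is non-positive in a position where $u \perp X$ and non-negative in a position where $w \perp X$. So it vanishes in some position, which proves part~(b).

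\begin{proof}[Proof of Proposition~\ref{p:act}]
For odd $n$ every skew-symmetric operator is singular, so let $n=2k$, $k \ge 2$. If the claim fails, the Pfaffian of $\cR(u,w)$ has constant sign on the connected set $u^\perp \setminus \{0\}$. It therefore suffices to find a positive density on $u^\perp$ for which the mean of the Pfaffian is zero. We take the Gaussian density whose covariance is the inverse of the Jacobi operator.

Choose a basis $e_1, \dots, e_{n-1}$ of $u^\perp$ with $\<\cR_ue_i,e_j\>=\delta_{ij}$, and let $e^0,e^1, \dots, e^{n-1}$ be the basis dual to $u,e_1, \dots, e_{n-1}$. Put $\omega_i(X,Y)=\<\cR(u,e_i)X,Y\>$. Since $\omega_i(u,e_j)=-\delta_{ij}$, we have
\begin{equation*}
    \omega_i=-e^0 \wedge e^i+\tau_i,
\end{equation*}
where $\tau_i$ is a $2$-form in $e^1, \dots, e^{n-1}$. The cyclic sum of $\tau_i(e_j,e_s)=\<\cR(u,e_i)e_j,e_s\>$ over $i,j,s$ is zero by the first Bianchi identity. In other words,
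\begin{equation}\label{eq:bianchi}
    \sum_i e^i \wedge \tau_i=0.
\end{equation}
For $x \in \br^{n-1}$ put $\omega_x=\sum_i x_i\omega_i$ and $\tau_x=\sum_i x_i\tau_i$. Up to a nonzero constant factor, the $n$-form $\omega_x^k$ is the Pfaffian of $\cR(u,\sum_i x_ie_i)$ times the volume form. As $\tau_x^k=0$ for dimension reasons,
\begin{equation*}
    \omega_x^k=-k\, e^0 \wedge \sum_i x_i \, e^i \wedge \tau_x^{k-1}.
\end{equation*}
Let $d\nu=\exp(-\frac12\sum_i x_i^2)\,dx$. Integration by parts gives $\int x_i\tau_x^{k-1}d\nu=(k-1)\,\tau_i \wedge \int \tau_x^{k-2}d\nu$. Hence by \eqref{eq:bianchi}
\begin{equation*}
    \int \omega_x^k \, d\nu=-k(k-1)\, e^0 \wedge \Big(\sum_i e^i \wedge \tau_i\Big) \wedge \int \tau_x^{k-2}d\nu=0. \qedhere
\end{equation*}
\end{proof}

\begin{remark*}
Both the Bianchi identity and the definiteness of $\cR_u$ are needed. In $\br^8$, consider the orthogonal projection of $\Lambda^2\br^8$ onto the span of seven anticommuting orthogonal complex structures. It has all the other symmetries of a curvature tensor and has definite Jacobi operators, and it sends every nonzero decomposable bivector to a non-singular operator. In $\br^4$, a self-dual Weyl tensor which is invertible on $\Lambda^2_+$ has the latter property too.
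\end{remark*}

\section{Proof of Theorem~\ref{t:fat}}
\label{s:fat}

We keep the notation of Section~\ref{s:prelim}. If $n=2$, then by \eqref{eq:adams} $N$ is a circle bundle. Its curvature form vanishes nowhere, so its Euler number is nonzero and it is covered by the Hopf bundle. From now on let $n=2l \ge 4$. Cohomology is rational unless stated otherwise, and we use the same symbol for a class on $S^n$ and for its pull-backs.

The proof rests on two consequences of fatness. The first is a form of Weinstein's obstruction.

\begin{lemma}\label{l:top}
Let $\xi \in \mathfrak{g}^*$ be fat.
\begin{enumerate}[{\rm (a)}]
  \item \label{it:order}
  The class of $P$ in $\pi_{n-1}(G)$ has infinite order.

  \item \label{it:chern}
  Let $K \subset G_\xi$ be a closed subgroup. The pull-back of $TS^n$ to $P/K$ has a complex structure whose Chern classes satisfy
  \begin{equation}\label{eq:chern}
    \Big(\sum_{j=0}^l c_j\Big)\Big(\sum_{j=0}^l (-1)^jc_j\Big)=1, \qquad c_l=2\iota,
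  \end{equation}
  where $\iota$ is one of the two generators of $H^n(S^n;\bz)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the class of $P$ has finite order, then the pull-back of $P$ by a self-map of $S^n$ of some nonzero degree is trivial. This gives a map $S^n \times G/G_\xi \to P/G_\xi$ of nonzero degree. Since $n>2$, the pull-back of the symplectic class of $P/G_\xi$ comes from the factor $G/G_\xi$. Its top power is then zero, a contradiction.

The form $\xi \circ \Omega$ is horizontal and $K$-invariant, so it makes the pull-back of $TS^n$ to $P/K$ a symplectic vector bundle. Choose a compatible complex structure. Equations \eqref{eq:chern} say that the Pontryagin classes of $S^n$ vanish and that its Euler characteristic is $2$.
\end{proof}

By Lemma~\ref{l:top}\eqref{it:order}, the group $G$ has a simple factor $G'$ with $\pi_{2l-1}(G') \otimes \bq \ne 0$. Equivalently, $l$ is the degree of one of the basic invariants of $G'$ \cite{Bor}. Let $h$ be the largest of these degrees, and let $\mu$ be the least positive dimension of a homogeneous space of $G'$. Their values are as follows (see \cite{Man} for $\mu$), where $A_3$ is listed as $D_3$ and $C_2$ as $B_2$.
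\begin{equation*}
\begin{array}{c|ccccccccc}
    & A_k & B_k & C_k & D_k & G_2 & F_4 & E_6 & E_7 & E_8 \\ \hline
    h & k+1 & 2k & 2k & 2k-2 & 6 & 12 & 12 & 18 & 30 \\
    \mu & 2k & 2k & 4k-4 & 2k-1 & 6 & 16 & 26 & 54 & 112
\end{array}
\end{equation*}
As $G'$ acts non-trivially on $F$, we get $l \le h \le \mu \le \dim F \le \rho(2l)-1$. Hence $l \in \{2,4,8\}$, and only the following possibilities are left:
\begin{itemize}
  \item $n=4$, $\dim F \le 3$ and $G'=\SU(2)$;
  \item $n=8$, $\dim F \le 7$ and $G'=\Spin(m)$ with $5 \le m \le 8$;
  \item $n=16$, $\dim F=8$ and $G'=\Spin(9)$.
\end{itemize}

A closed $f$-dimensional manifold whose isometry group has dimension $f(f+1)/2$ is a round sphere or a real projective space \cite[Chapter~II, Theorem~3.1]{Kob}. So if $G'$ is $\Spin(8)$ or $\Spin(9)$, or if $\dim F=2$, we may assume that $N$ is the unit sphere bundle of an oriented Euclidean vector bundle $E$ of rank $m=\dim F+1$, and that $G=\SO(m)$. In this situation the nonzero decomposable bivectors are fat. We then apply Lemma~\ref{l:top}\eqref{it:chern} with $K=\SO(2) \times \SO(m-2)$, so that $P/K$ is the bundle $\Gr(E)$ of oriented $2$-planes in $E$. Its fibre is the complex quadric of dimension $m-2$.

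Let $L$ be the tautological plane bundle on $\Gr(E)$ and $L^\perp$ its oriented complement, and let $x=e(L)$ and $y=e(L^\perp)$ be their Euler classes. By the Leray--Hirsch theorem, $H^*(\Gr(E))$ is a free $H^*(S^n)$-module with basis $1,x, \dots, x^{m-2}$, supplemented by $y$ if $m$ is even. By the Whitney formula,
\begin{equation}\label{eq:whitney}
    xy=e(E), \qquad p(L^\perp)=(1+x^2)^{-1}p(E).
\end{equation}

We shall also need an arithmetic fact.

\begin{lemma}\label{l:poly}
Let $k \in \{2,4\}$ and $a \in \bq \setminus \{0\}$. There is no polynomial $f$ with coefficients in $\bq(\ri)$ such that $f(z)f(-z)=1+a^2z^{4k}$.
\end{lemma}

\begin{proof}
If $c \in \bq(\ri)$ is not a square, then the polynomials $z^{2^j}-c$ are irreducible over $\bq(\ri)$ \cite[Chapter~VI, Theorem~9.1]{Lan}. Suppose $f$ exists and let $\zeta$ be a root of $f$. Then $b=\zeta^{2k}$ equals $\pm \ri/a$. If $b$ is not a square in $\bq(\ri)$, the minimal polynomial of $\zeta$ is $z^{2k}-b$. Otherwise $c=\zeta^k$ lies in $\bq(\ri)$ and has a purely imaginary square, so $c=q(1 \pm \ri)$ with $q \in \bq \setminus \{0\}$. Its norm $2q^2$ is not a rational square. Hence $c$ is not a square, and the minimal polynomial of $\zeta$ is $z^k-c$. In both cases the minimal polynomial is even, so $f(-\zeta)=0$. Then $\zeta$ is a double root of $1+a^2z^{4k}$, which is impossible.
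\end{proof}

There are four cases to examine.

\smallskip

\underline{Case 1. $n=16$.} Here $m=9$, and $p_4(E) \ne 0$ by Lemma~\ref{l:top}\eqref{it:order}. As $L^\perp$ has rank $7$, we have $p_4(L^\perp)=0$, and \eqref{eq:whitney} gives $x^8=-p_4(E)$. Thus $\iota$ is a nonzero multiple of $x^8$ and $H^*(\Gr(E))=\bq[x]/(x^{16})$. The total Chern class in \eqref{eq:chern} is therefore $f(x)$, where $f \in \bq[z]$ has degree $8$ and leading coefficient $a \ne 0$. By \eqref{eq:chern}, $f(z)f(-z)=1+a^2z^{16}$, contrary to Lemma~\ref{l:poly}.

\smallskip

\underline{Case 2. $n=8$ and $G'=\Spin(m)$, $5 \le m \le 7$.} We first show that no other simple factor $G''$ of $G$ has a basic invariant of degree $4$. Such a factor would have dimension at least $10$, and its non-trivial homogeneous spaces would have dimension at least $4$. The space $F/G'$ is $G$-homogeneous of dimension at most $3$, so $G''$ would preserve every $G'$-orbit. It would act on each orbit by $G'$-equivariant diffeomorphisms, and these form a group of dimension at most $7$. So $G''$ would act trivially on $F$, which is not the case.

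It follows that the inclusion $\Spin(5) \subset G' \subset G$ induces an isomorphism on $\pi_7 \otimes \bq$. Hence the pull-back of $P$ by a self-map of $S^8$ of some degree $q \ne 0$ reduces to a $\Spin(5)$-bundle $Q$. By Lemma~\ref{l:top}\eqref{it:order}, the second Pontryagin class of $Q$ is nonzero.

Let $T_0$ be a maximal torus of $\Spin(5)$. Every coadjoint orbit of $G$ contains a point fixed by $T_0$, so we may apply Lemma~\ref{l:top}\eqref{it:chern} with $K=T_0$. Pulling back to $Q/T_0$, we obtain classes $c_j \in H^{2j}(Q/T_0)$ which satisfy the first equation of \eqref{eq:chern}, with $c_4=2q\iota$. Write $p_2(Q)=p\iota$. By \cite{Bor},
\begin{equation*}
    H^*(Q/T_0)=\bq[\iota,s,t]/(\iota^2,\; s^2+t^2,\; s^2t^2-p\iota),
\end{equation*}
where $s$ and $t$ have degree $2$. We evaluate at the null vector $(s,t)=(z,\ri z)$. This defines a ring homomorphism to $\bq(\ri)[z]/(z^8)$ which sends $\iota$ to $-z^4/p$. The image of $\sum_j c_j$ is a polynomial $f$ of degree $4$ with the nonzero rational leading coefficient $a=-2q/p$, and $f(z)f(-z)=1+a^2z^8$. This again contradicts Lemma~\ref{l:poly}.

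\smallskip

\underline{Case 3. $n=8$ and $G'=\Spin(8)$.} Write $e(E)=e\iota$ and $p_2(E)=p\iota$, with $e,p \in \bz$. Since $y^2=p_3(L^\perp)$, equations \eqref{eq:whitney} give
\begin{equation*}
    xy=e\iota, \qquad y^2=-x^6-px^2\iota.
\end{equation*}
We have $c_1=\alpha x$ and $c_3=\beta x^3+\gamma y$ for some $\alpha,\beta,\gamma \in \bq$. The component of degree $4$ of \eqref{eq:chern} gives $c_2=\frac12\alpha^2x^2$, and those of degrees $8$ and $12$ read
\begin{align*}
    0&=c_2^2-2c_1c_3+2c_4=(\tfrac14\alpha^4-2\alpha\beta)x^4+(4-2\alpha\gamma e)\iota,\\
    0&=c_3^2-2c_2c_4=(\beta^2-\gamma^2)x^6+(2\beta\gamma e-\gamma^2p-2\alpha^2)x^2\iota.
\end{align*}
All four coefficients must vanish. Therefore
\begin{equation*}
    \alpha\gamma e=2, \qquad \beta=\tfrac18\alpha^3, \qquad \gamma=\pm\beta, \qquad \gamma^2p=-\tfrac32\alpha^2,
\end{equation*}
and in particular $\alpha^4|e|=16$. The integral cohomology groups of the six-dimensional quadric in degrees $2$ and $4$ are generated by $x$ and $x^2$. Since $c_1$ and $c_2$ are integral classes, $\alpha$ is an even integer. So $\alpha=\pm2$, and then $e=\pm1$ and $p=-6$.

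An oriented vector bundle of rank $8$ over $S^8$ is determined by its Euler class and its second Pontryagin class, as $\pi_7(\SO(8))=\bz^2$ has no torsion. The octonionic Hopf bundle is fat, so it also has $|e|=1$ and $|p|=6$. Reversing the orientation of $E$ changes the sign of $e$, and pulling back by a reflection of $S^8$ changes both signs. Hence $N \to S^8$ is the Hopf bundle, up to a reflection of the base.

\smallskip

\underline{Case 4. $n=4$.} Suppose first that $\dim F=3$. If the orbits of $G'$ are two-dimensional, then $F/G'$ is a circle, so $F$ carries a nonzero $G$-invariant $1$-form. It defines a fat element $\xi$ with $G_\xi=G$, and hence a symplectic form on $S^4$, which is impossible. So $G'$ is transitive on $F$. Passing to a covering, we may assume that $F$ is $S^3$ with a left-invariant metric, and then $G \subset \SO(4)$. By the theorem of Derdzi\'nski and Rigas \cite{DR}, a fat $S^3$-bundle over $S^4$ with structure group $\SO(4)$ is the Hopf bundle.

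Finally, let $\dim F=2$, so that $m=3$. Oriented vector bundles of rank $3$ over $S^4$ are classified by $p_1(E)=p\iota$, where $p \in 4\bz$. By \eqref{eq:whitney}, $x^2=p\iota$. Write $c_1=\alpha x$. On a fibre, $x$ takes the value $\pm 2$, and $c_1$ takes an even value because the underlying real bundle is trivial there. So $\alpha \in \bz$. By \eqref{eq:chern} we have $c_1^2=2c_2=4\iota$, that is, $\alpha^2p=4$. Hence $p=4$, and up to a reflection of the base, $N \to S^4$ is the twistor fibration $\bc P^3 \to S^4$. \qed

\end{document}
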